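\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\artanh}{artanh}

\title{Monte Carlo Quasi-Heatbath \\ at optimal cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quasi-heatbath updates a vector distributed as $\exp(-|A\phi|^2/2)$ without bias, using of order $\xi\ln N$ matrix-vector products, where $\xi$ is the condition number of $A$ and $N$ the volume. Here an unbiased update is constructed which decorrelates every observable with ${\cal O}(\xi+\ln N)$ products. A lower bound shows that at large volume its cost is optimal, including the leading constant when $\xi\gg\ln N$. For the Wilson--Dirac operator the volume drops out altogether.
\end{abstract}

Many simulations in lattice field theory and Bayesian inference must repeatedly refresh an $N$-component vector $\phi$ with distribution $\pi(\phi)\propto\exp(-|A\phi|^2/2)$. Take $\phi$ real (a complex component counts twice), and let the singular values of $A$ lie in $[1/\xi,1]$, with $\xi\geq2$. For a Dirac operator, $\xi$ is proportional to the correlation length. Write $Q=A^TA$ and $a=\xi^{-2}$.

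The matrix usually depends on other fluctuating variables, so an \emph{update} will mean a random map $\phi\to\phi'$ which keeps nothing else from one call to the next. It is \emph{exact} if it preserves $\pi$. Its \emph{work} $W$ is the largest number of products by $A$ or $A^T$ that it makes. Its quality is measured by $\rho$, the largest correlation coefficient in equilibrium between any function of $\phi$ and any function of $\phi'$. Equivalently, $\rho$ is the norm of the transition operator on mean-zero functions in $L^2(\pi)$. The variance of every Monte Carlo average is at most $(1+\rho)/(1-\rho)$ times that for independent samples. The aim is to reach $\rho\leq\delta$, for a given $\delta\leq1/2$, with the least work.

De Forcrand's quasi-heatbath \cite{dF}, extended in \cite{RJPO}, solves a linear system approximately and removes the bias by a Metropolis test. A useful acceptance requires a relative residual $\epsilon\sim N^{-1/2}$. The solver needs of order $\xi\ln(1/\epsilon)$ products in the worst case \cite{DEM}, so $W$ is of order $\xi\ln N$. The best samplers which start from scratch have the same cost, and for them it is known to be unavoidable at large $N$ \cite{Chewi,ZS}. The bound for Metropolized Hybrid Monte Carlo is $\xi N^{1/4}$, up to logarithms \cite{Apers}.

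Two families of methods avoid the factor $\ln N$, but they need more than $\phi$ and products by $A$. Over-relaxation \cite{Adler} and the Chebyshev-accelerated samplers of Fox and Parker \cite{FP} use a splitting of $Q$, with noise adapted to that splitting at every iteration. The Langevin scheme of Leimkuhler and Matthews \cite{LM}, its post-processed form \cite{Vilmart} and an undamped Chebyshev version \cite{AAV} have exactly the right Gaussian equilibrium. However, they evolve a hidden variable, which falls out of equilibrium whenever $A$ changes.

This paper determines the least work $W^*$ of an exact update with $\rho\le\delta$ which uses $A$ only through products. Set
\be
\tau=\arccosh(\delta^{-1/2}),\qquad D=\xi\tau .
\ee
Then, for $N\geq(\xi/\delta)^{c_0}$ with $c_0$ an absolute constant,
\be
W^*\asymp D+\frac{\ln N}{\ln\left(e+\frac{\ln N}{D}\right)},
\qquad\text{and}\qquad
\frac{W^*}{D}\to1\quad\text{as}\quad\frac{\ln N}{D}\to0 .
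\label{main}
\ee
The constants implied by $\asymp$ and ${\cal O}$ are absolute throughout. Section 1 gives the algorithm, which is valid for every $N$. It builds on the noisy recurrence of \cite{FP} and the hidden variable of \cite{LM,Vilmart}. The new point is that this variable can be drawn exactly from $\phi$, at a cost which is added to that of the recurrence instead of multiplying it. Section 2 proves the lower bound, and generalizations follow.

\section{Chebyshev Quasi-Heatbath}

Below, $\eta$, $\eta_l$ and $z$ are independent Gaussian vectors of zero mean and unit covariance. Choose $\beta$ with $\sinh\beta\geq1/\xi$, and define
\be
L=\cosh^2\beta\geq1+a,\qquad M=1-\frac QL,\qquad Y=1-\frac{2Q}L .
\ee
Introduce a centered Gaussian vector $\chi$ with covariance $C=Q^{-1}-1/L=MQ^{-1}$, which is positive. Then $\phi=\chi+\eta/\sqrt L$ has distribution $\pi$. Given $\phi$, the vector $\chi$ is Gaussian with mean $CQ\phi=M\phi$ and covariance $C-CQC=M/L$. Neither involves an inverse.

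Define $\alpha>0$ by $\cosh\alpha=1/(1-2a/L)$, so that
\be
\alpha=2\artanh\sqrt{\frac a{L-a}}\ \geq\ \frac2{\xi\cosh\beta}.
\label{alpha}
\ee
Let $\omega_0=1$, and $\omega_l=1+\cosh((l-1)\alpha)/\cosh((l+1)\alpha)$ for $l\geq1$, so that $1\le\omega_l<2$. The update consists of three steps.
\begin{enumerate}
\item Heatbath on $\chi$:
\be
\chi_0\longleftarrow M\phi+w/\sqrt L ,
\ee
where $w$ is a centered Gaussian vector of covariance $M$, constructed below.
\item Chebyshev iteration with noise, for $l=0,\dots,n-1$:
\be
\chi_{l+1}\longleftarrow\omega_lY\chi_l+(1-\omega_l)\chi_{l-1}
+2\sqrt{\omega_l(2-\omega_l)/L}\;M\eta_l .
\label{rec}
\ee
\item Heatbath on $\phi$, with a uniformly random overall sign:
\be
\phi'\longleftarrow\pm\,(\chi_n+\eta/\sqrt L).
\ee
\end{enumerate}
Since $Y$ and $M$ are both linear in $Q$, each iteration takes a single product by $Q$.

To check exactness, let $\phi$ have distribution $\pi$, so that $\chi_0$ has covariance $C$. Suppose that $\chi_l$ and $\chi_{l-1}$ have covariance $C$ and cross-covariance $YC$. (For $l=0$, $\chi_{-1}$ does not appear.) Writing $\omega=\omega_l$,
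\begin{align*}
\langle\chi_{l+1}\chi_l^T\rangle&=\omega YC+(1-\omega)YC=YC,\\
\langle\chi_{l+1}\chi_{l+1}^T\rangle
&=\left[\omega^2Y^2+2\omega(1-\omega)Y^2+(1-\omega)^2\right]C+4\omega(2-\omega)M^2/L\\
&=C+\omega(2-\omega)\left[4M^2/L-(1-Y^2)C\right]=C,
\end{align*}
because $1-Y^2=4MQ/L$. By induction $\chi_n$ has covariance $C$. Thus $\phi'$ has distribution $\pi$ for every $n$, and no Metropolis test is needed.

The correlation can also be computed. The recurrence of the Chebyshev polynomials $T_l$ shows that the coefficient of $\chi_0$ in $\chi_l$ is $T_l(Y\cosh\alpha)/\cosh(l\alpha)$. Hence $\phi'=\pm(R(Q)\phi+\text{noise})$, where
\be
R(x)=\Bigl(1-\frac xL\Bigr)\frac{T_n\bigl((1-2x/L)\cosh\alpha\bigr)}{\cosh(n\alpha)} .
\ee
The eigenvalues $x_i$ of $Q$ lie in $[a,L-a]$, so $|R(x_i)|\leq1/\cosh(n\alpha)$. The noise is Gaussian and independent of $\phi$, and exactness fixes its covariance to be $(1-R(Q)^2)Q^{-1}$. By Mehler's formula, the products of Hermite polynomials of degrees $n_i$ in the normalized eigenmodes form an orthogonal eigenbasis of the transition operator. The eigenvalue is $\prod_iR(x_i)^{n_i}$ if $\sum_in_i$ is even, and 0 otherwise because of the random sign. Detailed balance therefore holds, and
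\be
\rho\leq1/\cosh^2(n\alpha).
\label{rho}
\ee
The volume does not appear in this bound.

It remains to draw the single vector $w$. With $t=e^{-2\beta}$ one has $L=(1+t)^2/(4t)$, and the generating function of the Legendre polynomials $P_l$ gives
\be
(1-x/L)^{-1/2}=(1+t)\sum_{l\geq0}t^lP_l(2x-1),\qquad0\leq x\leq1 .
\ee
Since $|P_l|\leq1$, keeping the first $J$ terms changes the right-hand side by at most $e_J=e^{-2J\beta}\coth\beta$. Take $J$ such that $e_J<1/2$, and let $r(x)$ be the truncated expression divided by $1-e_J$. Then, on $[0,1]$,
\be
1\leq r(x)\sqrt{1-x/L}\leq\frac{1+e_J}{1-e_J}.
\label{r}
\ee
The error is now one-sided, and can be removed by von Neumann rejection before step 1.
\begin{enumerate}
\setcounter{enumi}{-1}
\item Set $\zeta=r(Q)z$ and $w=M\zeta$. Proceed with probability
\be
\exp\left[-\tfrac12\left(\zeta\cdot w-|z|^2\right)\right].
\ee
Otherwise return $\phi'=\phi$.
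\end{enumerate}
This is a probability because $\zeta\cdot w=z\cdot Mr(Q)^2z\geq|z|^2$. An accepted $z$ is Gaussian with covariance $(Mr(Q)^2)^{-1}$, so $w=Mr(Q)z$ has covariance $M$ exactly. By Eq.(\ref{r}), the failure probability is
\be
q=1-\det\bigl(Mr(Q)^2\bigr)^{-1/2}\leq2Ne_J .
\ee
Failure is independent of $\phi$. It therefore preserves detailed balance, and adds at most $q$ to the bound (\ref{rho}). One may also simply repeat step 0 until it succeeds.

Step 0 takes $J$ products by $Q$, so that $W=2(J+n+1)$. Choose
\be
\ell=\ln\frac{5N\xi^2}\delta,\qquad
J=\Bigl\lceil\frac\ell{2\beta}\Bigr\rceil,\qquad
n=\Bigl\lceil\frac{(D+1)\cosh\beta}2\Bigr\rceil .
\ee
Since $\coth\beta\leq\sqrt{1+\xi^2}\leq5\xi/4$, one has $q\leq\delta/(2\xi)$. Eq.(\ref{alpha}) gives $n\alpha\geq\tau+1/\xi$. As $\tanh\tau\geq1/2$, it follows that $\cosh^2(n\alpha)\geq(1+1/\xi)/\delta$. Altogether $\rho\leq\delta/(2\xi)+\delta/(1+1/\xi)\leq\delta$, with
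\be
W\leq(D+1)\cosh\beta+\ell/\beta+6 .
\ee
The parameter $\beta$ trades the cost of the iteration against that of the noise. If $\ell\leq D$, take $\beta=(\ell/D)^{1/3}$ and use $\cosh\beta\leq1+\beta^2$. This $\beta$ is allowed because $\ell\geq\tau$. If $\ell>D$, take $\beta=\frac12\ln(e+\ell/D)$ and use $\cosh\beta\leq\sqrt{e+\ell/D}$. This proves the upper bound.

\medskip\noindent
{\bf Theorem 1.} \emph{For all $N$, $\xi\geq2$ and $\delta\leq1/2$, steps 0--3 form an exact update with detailed balance and $\rho\leq\delta$. Its work is}
\be
W\leq D+2D^{1/3}\ell^{2/3}+8\quad(\ell\leq D),\qquad
W={\cal O}\Bigl(\frac\ell{\ln(e+\ell/D)}\Bigr)\quad(\ell>D).
\label{upper}
\ee

For comparison, the standard bound for the Conjugate Gradient on the normal equations gives $W\approx\frac12\xi\ln N$ for the original quasi-heatbath. At fixed $\delta$ and $\xi\gg\ln N$, the factor $\frac12\ln N$ is replaced by the constant $\tau$, which is $0.88$ for $\delta=1/2$ and $1.82$ for $\delta=1/10$.

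\section{Optimality}

Consider now any update which sees $A$ only through at most $k$ products. The vectors it multiplies, and its output, may be arbitrary measurable functions of $\phi$, of its own random numbers and of the earlier products. Detailed balance is not assumed. The first task is to reduce such an update to a pair of polynomials.

\medskip\noindent
{\bf Lemma.} \emph{Let $\Sigma$ be an infinite compact subset of $\mathbb R\setminus\{0\}$. Let $N$ exceed an absolute constant, $k\leq N^{1/20}$ and $\varepsilon=N^{-1/20}$. Suppose that an update of work $k$ is exact, with $\rho\leq\delta$, for every symmetric $A$ with spectrum in $\Sigma$. Then there are real polynomials $p$ and $v$, of degrees at most $2k$ and $2k+2$, such that}
\be
0\leq p\leq v\ \text{ on }\mathbb R,\qquad p(0)=v(0),\qquad
|v-1|\leq\varepsilon\ \text{ and }\ p\leq\delta+\varepsilon\ \text{ on }\Sigma .
\label{pv}
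\ee

The proof has four parts. Part (i) adapts the reduction to Krylov spaces of \cite{Chewi}, in the deferred-rotation form of \cite{OAI,ZS}. Test matrices with highly degenerate eigenvalues, used in part (ii), also come from \cite{Chewi}.

\medskip\noindent
\emph{(i) The output is a Krylov vector.}
Draw a Haar-distributed orthogonal matrix $O$, run the update with the matrix $O^TAO$ on $O^T\phi$, and multiply the result by $O$. For each $O$ this is an exact update for $A$ with $\rho\leq\delta$. So is its average over $O$, which is used from now on.

Let $x_1,\dots,x_k$ be the vectors submitted for multiplication, and $x_{k+1}$ the output. The run applies $O$ to each $x_j$, and $O^T$ to $\phi$ and to $AOx_1,\dots,AOx_k$. At any stage, $O$ has been revealed only on a subspace $S$ of dimension at most $2k+2$. By invariance of the Haar measure, its restriction to $S^\perp$ is, given the past, a uniformly random isometry onto $(OS)^\perp$.

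Thus $O$ can be generated during the run. To apply it to $x_j$, map the component in $S$ by the known rule. Send the remainder to a vector of the same length, along the projection on $(OS)^\perp$ of a fresh standard Gaussian vector $g_j$. To apply $O^T$, do the same with $S$ and $OS$ exchanged, and count the Gaussian vectors needed among the random numbers of the update.

By induction, every vector in $OS$ is a combination of the $A^l\phi$ and $A^lg_j$, with $l$ at most the number of products made so far. All coefficients are computed from the random numbers and from scalar products of such vectors. In equilibrium $\phi=A^{-1}g_0$, with $g_0$ standard Gaussian. Therefore
\be
\phi'=f_0(A)\phi+\sum_{j=1}^{k+1}f_j(A)g_j ,\qquad\deg f_j\leq k .
\label{kry}
\ee
The polynomials $f=(f_j)$ are determined, by a rule independent of $A$, from the random numbers and the matrices
\be
(\Gamma_l)_{ij}=g_i\cdot A^lg_j,\qquad-2\leq l\leq2k ,
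\ee
which have size $d=k+2$.

\medskip\noindent
\emph{(ii) One eigenvalue can be hidden.}
Let $\nu=2k+5$. Choose $\lambda_1,\dots,\lambda_\nu\in\Sigma$ to maximize $|\det(\lambda_b^{\,l})|$, where $-2\leq l\leq2k+2$. The maximum is nonzero, and Cramer's rule gives, for these $l$ and all $s\in\Sigma$,
\be
s^l=\sum_bh_b(s)\lambda_b^{\,l},\qquad|h_b(s)|\leq1 .
\label{interp}
\ee
Take $A$ diagonal, with first entry $s\in\Sigma$, followed by each $\lambda_b$ repeated $N_b\geq\lfloor(N-1)/\nu\rfloor$ times. Let $y=(y_0,\dots,y_{k+1})$ collect the first components of the $g_j$, and let $G_b$ be the Gram matrix of their components in block $b$. Then
\be
\Gamma_l=\sum_b\lambda_b^{\,l}\left(G_b+h_b(s)\,yy^T\right).
\label{gram}
\ee
Let $\tilde f$ be the polynomials which the same rule produces when the terms $h_b(s)yy^T$ are dropped (zero wherever the rule is undefined). They depend neither on $s$ nor on $y$.

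The $G_b$ are independent Wishart matrices. The density of $G_b$ is proportional to $(\det G)^{(N_b-d-1)/2}e^{-{\rm tr}\,G/2}$, and $|y|^2/(y\cdot G_b^{-1}y)$ is a chi-square variable with $N_b-d+1$ degrees of freedom \cite{Muirhead}. The logarithmic derivative of the density in the direction $yy^T$ is
\[
\tfrac12\left[(N_b-d-1)\,y\cdot G^{-1}y-|y|^2\right],
\]
whose root mean square is therefore $|y|^2/\sqrt{2(N_b-d-3)}$. Extended by zero outside the positive matrices, the density is continuously differentiable. Integrating along the shift shows that this root mean square bounds the total variation distance between $G_b$ and $G_b+h_b(s)yy^T$, for fixed $y$. Sum over $b$ and average over $y$. The distance between $(f,y)$ and $(\tilde f,y)$ is then at most
\be
\theta={\cal O}\bigl(\nu d\sqrt{\nu/N}\bigr)={\cal O}(N^{-3/8}).
\ee

\medskip\noindent
\emph{(iii) Exactness fixes the variance.}
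By Eq.(\ref{kry}), the first components of $A\phi$ and $A\phi'$ are $y_0$ and
\be
u=f_0(s)y_0+s\sum_{j\geq1}f_j(s)y_j .
\ee
Exactness means that $u$ is standard Gaussian. Define $\tilde u$ in the same way from $\tilde f$. Given $\tilde f$, it is Gaussian with variance
\be
V(s)=\tilde f_0(s)^2+s^2\sum_{j\geq1}\tilde f_j(s)^2 .
\ee
Comparing the averages of $\cos(tu)$ and $\cos(t\tilde u)$ gives $|\langle e^{-t^2V(s)/2}\rangle-e^{-t^2/2}|\leq2\theta$. The values $t^2=2$ and $t^2=4$ yield $\langle(e^{-V(s)}-e^{-1})^2\rangle\leq4\theta$. By Markov's inequality, $|V(s)-1|>\varepsilon/\nu$ has probability ${\cal O}(\nu^2\theta/\varepsilon^2)$.

Let ${\cal E}$ be the event that $|V(\lambda_b)-1|\leq\varepsilon/\nu$ for all $b$. It fails with probability ${\cal O}(\nu^3\theta/\varepsilon^2)={\cal O}(N^{-1/8})$. When it holds, Eq.(\ref{interp}) gives $|V-1|\leq\varepsilon$ on all of $\Sigma$.

\medskip\noindent
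\emph{(iv) Decorrelation bounds the memory.}
Let $X=(y_0^2-1)(u^2-1)$, and define $\tilde X$ likewise from $\tilde u$. Each factor of $X$ has mean 0 and variance 2, so $\langle X\rangle\leq2\delta$. By Wick's theorem, the average of $\tilde X$ given $\tilde f$ is $2\tilde f_0(s)^2$. Both $X$ and $\tilde X{\bf 1}_{\cal E}$ have second moments ${\cal O}(1)$. Couple $(f,y)$ and $(\tilde f,y)$ so that they differ with probability at most $\theta$. The Cauchy--Schwarz inequality, applied on that event and on the complement of ${\cal E}$, gives
\be
2\langle\tilde f_0(s)^2\,{\bf 1}_{\cal E}\rangle
=\langle\tilde X{\bf 1}_{\cal E}\rangle\leq2\delta+{\cal O}(N^{-1/16}).
\ee
Finally, let $p$ and $v$ be the averages of $\tilde f_0^{\,2}$ and $V$ conditioned on ${\cal E}$. They exist because on ${\cal E}$ both polynomials are bounded on $\Sigma$, and so have bounded coefficients. They satisfy Eq.(\ref{pv}), which proves the Lemma.

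\medskip
Three classical facts \cite{approx} will be used, for a polynomial $F$ of degree at most $n$ with $|F|\leq1$ on $[-1,1]$.
\begin{itemize}
\item[(a)] $|F(x)|\leq|T_n(x)|\leq(2|x|)^n$ for real $x$ with $|x|\geq1$.
\item[(b)] $|F(\cos\vartheta)|\leq e^{n|{\rm Im}\,\vartheta|}$. Setting $x=\Lambda\sin^2(\vartheta/2)$, a polynomial of degree $n$ bounded by 1 on $[0,\Lambda]$ is thus bounded by $\exp(2n\sqrt{|x|/\Lambda})$ at any complex $x$.
\item[(c)] If $|F|\leq B$ on the ellipse with foci $\pm1$ whose semi-axes add up to $\sigma\geq1$, the coefficient of $T_l$ in $F$ is at most $2B\sigma^{-l}$ in modulus.
\end{itemize}
Assume $N\geq(\xi/\delta)^{c_0}$ with $c_0$ large, and take $\Sigma=[-1,-1/\xi]\cup[1/\xi,1]$. Replacing $p$ and $v$ by their even parts preserves Eq.(\ref{pv}). Regard them from now on as polynomials in $x=s^2$, of degrees at most $k$ and $k+1$, so that $\Sigma$ becomes $[a,1]$.

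Consider first the leading term. The map $x\mapsto(1+a-2x)/(1-a)$ sends $[a,1]$ to $[-1,1]$, and $0$ to $\cosh2\gamma$, where $\gamma=\artanh(1/\xi)$. Applying (a) to $(v-1)/\varepsilon$ and to $2p/(\delta+\varepsilon)-1$ gives
\be
1-\varepsilon\cosh(2(k+1)\gamma)\leq v(0)=p(0)\leq(\delta+\varepsilon)\cosh^2(k\gamma).
\label{lead}
\ee
Suppose that $k<(1-\xi^{-2})D$, in which case the Lemma applies. Since $\xi\gamma\leq1+\xi^{-2}/2$, one has $k\gamma\leq(1-\xi^{-2}/2)\tau$. The convexity of $\ln\cosh$ and $\delta\leq1/2$ then give $\cosh^2(k\gamma)\leq(1-\xi^{-2}/4)/\delta$. Also $\cosh(2(k+1)\gamma)\leq e^{2\tau+2\gamma}\leq12/\delta$. Eq.(\ref{lead}) now forces $\varepsilon\geq\delta/(52\xi^2)$, which is false for large $c_0$. Hence $k\geq(1-\xi^{-2})D$, and in particular $k\geq1$.

Consider next the volume term, for which one may assume $k\leq\ln N$. Apply the Lemma to ten successive updates, which have work $k'=10k$ and $\rho\leq\delta^{10}$. Since $\varepsilon\leq\delta^{10}$, one has $p\leq2\delta^{10}$ on $[a,1]$. Define $\Lambda$ by
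\be
(k'+1)\ln\frac{16\Lambda}3=\ln\frac1{2\varepsilon}.
\label{Lam}
\ee
If $\Lambda<1$, then $k$ is already at least a constant times $\ln N$. Otherwise the affine map above sends $[0,\Lambda]$ into $[-8\Lambda/3,8\Lambda/3]$, and (a) gives $|v-1|\leq1/2$ on $[0,\Lambda]$. Thus $p(0)\geq1/2$, and $0\leq p\leq3/2$ on $[0,\Lambda]$. In other words, exactness keeps $p$ bounded beyond the spectrum, and this limits how fast it can fall near the origin.

Indeed, by (b), $|p|\leq B=\frac32\exp(11k'/(\xi\sqrt\Lambda))$ in the disc $|x|\leq30a$. Expand $p$ in the Chebyshev polynomials of the interval $[a,4a]\subset[a,1]$. The ellipse $\sigma=36$ of this interval lies in the disc. Taking the geometric mean of the bounds (c) for $\sigma=1$ and $\sigma=36$, the $l$-th coefficient is at most $2\sqrt{2\delta^{10}B}\;6^{-l}$. The point $x=0$ corresponds to the argument $-5/3$, where $|T_l|\leq3^l$. Summing over $l$,
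\be
\tfrac12\leq p(0)\leq4\sqrt{2\delta^{10}B},
\qquad\text{so that}\qquad
\exp\frac{11k'}{\xi\sqrt\Lambda}\geq\frac{\delta^{-10}}{192}\geq\delta^{-2}.
\ee
Since $\tau\leq\frac32\ln(1/\delta)$, it follows that $\sqrt\Lambda={\cal O}(k/D)={\cal O}((\ln N)/D)$. Substituting this into Eq.(\ref{Lam}) completes the lower bound.

\medskip\noindent
{\bf Theorem 2.} \emph{There are absolute constants $c_0,c_1>0$ with the following property. Let $\xi\geq2$, $\delta\leq1/2$ and $N\geq(\xi/\delta)^{c_0}$. Suppose that an update uses $A$ only through products, and is exact with $\rho\leq\delta$ for all $A$ with singular values in $[1/\xi,1]$. Then its work satisfies}
\be
W\geq\max\left\{(1-\xi^{-2})D,\ \frac{c_1\ln N}{\ln\left(e+\frac{\ln N}{D}\right)}\right\}.
\ee

In this range $\ln N\le\ell\leq2\ln N$, and $(\ln N)/D\to0$ implies $\xi\to\infty$. Theorems 1 and 2 together give Eq.(\ref{main}).

\section{Generalizations}

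\subsection*{A. The Wilson--Dirac operator}

The volume enters only through step 0, which can be bypassed when the structure of $A$ is known. Suppose that $A=\sum_ic_iU_i$, with $U_i$ orthogonal, $c_i>0$ and $\sum_ic_i=1$. Then $\sum_ic_i(U_i-A)^T(U_i-A)=1-Q$. Giving each term its own noise, as in \cite{PY}, the vector
\be
w=\frac1{\sqrt L}\Bigl[\sqrt{L-1}\;z+\sum_i\sqrt{c_i}\,(U_i-A)^T\eta_i\Bigr]
\ee
has covariance $M$. It costs one product by $A^T$ and one pass over the $U_i^T$, counted as another product. With $L=1+a$ one has $\alpha\geq2/\xi$, so $n=\lceil D/2\rceil$ gives $\rho\leq\delta$ with
\be
W\leq D+6\qquad\text{for every }N .
\ee
Nothing is ever rejected. Noise of this kind could also drive the sampler of \cite{FP}, but would be needed there at every iteration.

The Wilson--Dirac operator is $m+4-\sum_{\mu=1}^4H_\mu$, where $H_\mu=\frac12(1-\gamma_\mu)S_\mu+\frac12(1+\gamma_\mu)S_\mu^\dagger$ and $S_\mu$ is the covariant shift. The two spin projectors are complementary, so each $H_\mu$ is unitary in any gauge field. For $m>-4$, the operator divided by $m+8$ therefore has the required form, and $\xi$ is $m+8$ divided by a lower bound on its singular values.

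\subsection*{B. Sources and fluctuating matrices}

Inverse problems \cite{RJPO} lead to the action $\frac12\phi\cdot Q\phi-b\cdot\phi$. Apply steps 0--3 to $\phi-Q^{-1}b$, without the random sign. In the unshifted variables, this only replaces $Q\phi$ and $Q\chi_l$ by $Q\phi-b$ and $Q\chi_l-b$, so the mean is never computed. Odd Hermite polynomials now contribute, and $\rho\leq q+1/\cosh(n\alpha)$. Eq.(\ref{upper}) then holds with $\tau=\arccosh(1/\delta)$. Only products by $Q$ are used, and no factor of $Q$ is required.

Since $\chi$ is discarded after each update, $A$ and $b$ may depend on other variables which are updated in alternation with $\phi$. The proof of exactness used only $0<Q\leq1$. If an eigenvalue of $Q$ occasionally falls below $a$, its mode decorrelates more slowly, but no bias results.

\subsection*{C. Preconditioning}

Let $K$ be an invertible matrix such that $\hat A=AK$ has singular values in $[1/\hat\xi,1]$. The vector $\psi=K^{-1}\phi$ has weight $\exp(-|\hat A\psi|^2/2)$ and can be updated as in Section 1. Written for the differences $\chi_l-\psi$, steps 1 and 2 involve $\psi$ only through $\hat A^T\hat A\psi=\hat A^TA\phi$. Step 3 becomes
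\be
\phi'\longleftarrow\pm\left[\phi+K\bigl((\chi_n-\psi)+\eta/\sqrt L\bigr)\right].
\ee
Thus $K^{-1}$ is never needed. Apart from ${\cal O}(1)$ extra products, Eq.(\ref{upper}) with $\hat\xi$ in place of $\xi$ counts the applications of $\hat A$ and $\hat A^T$. For instance, $K$ may be a fixed linear multigrid cycle.

\subsection*{D. Positive matrices}

If $A$ itself is symmetric with spectrum in $[1/\kappa,1]$, the Conjugate Gradient applies to it directly, and the original quasi-heatbath costs of order $\sqrt\kappa\,\ln N$. This too can be improved. Fix $\delta=1/2$, and let $N$ be large with $\ln N\leq\kappa\leq N^{1/20}$.

Let $F$ be the Chebyshev polynomial of degree $j$ for the interval $[1/\kappa,1]$, normalized by $F(0)=1$. On that interval $|F|\leq1/\cosh(2j/\sqrt\kappa)$. Take $\hat A\propto1-F(A)$, so that $K=A^{-1}\hat A$ is a polynomial in $A$, and
\be
\hat\xi=(1+\sqrt\kappa/j)^2\geq\coth^2(j/\sqrt\kappa)
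\ee
bounds the condition number of $\hat A$. With $j=\lceil\sqrt{\kappa/\ln N}\rceil$, Section C requires ${\cal O}(\ln N)$ applications of $\hat A$. Each costs $j$ products, for a total of ${\cal O}(\sqrt{\kappa\ln N})$.

Conversely, let an exact update for these matrices have $\rho\le1/2$ and work $k\leq\sqrt{\kappa\ln N}$. Apply the Lemma with $\Sigma=[1/\kappa,1]$, in the variable $s$. Fact (b) gives, for $s\leq1/\kappa$,
\[
|v(s)-1|\leq\varepsilon\exp\Bigl[{\cal O}\bigl(\sqrt{(1-\kappa s)\ln N}\,\bigr)\Bigr].
\]
Hence $|v-1|\leq1/8$ on $[-h,1]$, where $h=c\,(\ln N)/\kappa$ and $c$ is a small absolute constant. So $p$ is bounded by $9/8$ on this interval, and falls by at least $1/4$ between $0$ and $1/\kappa$. Bernstein's inequality \cite{approx}, which here reads $|p'(s)|\leq\frac98\cdot2k/\sqrt{(s+h)(1-s)}$, then requires $k$ to be at least a constant times $\kappa\sqrt h$. For positive matrices the least work is therefore
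\be
W^*\asymp\sqrt{\kappa\ln N}.
\ee

\section{Conclusion}

The factor $\ln N$ in the cost of the quasi-heatbath is not required for exactness. Steps 0--3 preserve $\pi$ and bring all correlations below $\delta$ with $\xi\arccosh(\delta^{-1/2})$ products, plus a volume term which is subleading when $\xi\gg\ln N$. For a general matrix, neither the leading constant nor the order of the total work can be improved. The volume term is absent for the Wilson--Dirac operator, and for positive matrices $\ln N$ is reduced to $\sqrt{\ln N}$.

These results are worst-case counts in exact arithmetic, and no numerical tests are reported. On a particular matrix an adaptive solver may beat its worst-case bound, which would reduce the gain. The lower bounds concern large $N$ and updates with a fixed cap on their work. Finally, the first equilibrium configuration remains subject to the bounds of \cite{Chewi,ZS}, but that cost is now paid once instead of at every update.

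\begin{thebibliography}{99}
\bibitem{dF} Ph.~de Forcrand, \emph{Monte Carlo quasi-heatbath by approximate inversion}, Phys. Rev. E 59 (1999) 3698, cond-mat/9811025.
\bibitem{RJPO} C.~Gilavert, S.~Moussaoui and J.~Idier, \emph{Efficient Gaussian sampling for solving large-scale inverse problems using MCMC}, IEEE Trans. Signal Process. 63 (2015) 70, arXiv:1409.0606.
\bibitem{DEM} M.~Derezi\'nski, E.~N.~Epperly and R.~A.~Meyer, \emph{The matrix-vector complexity of $Ax=b$}, arXiv:2602.04842.
\bibitem{Chewi} S.~Chewi, J.~de Dios Pont, J.~Li, C.~Lu and S.~Narayanan, \emph{Query lower bounds for log-concave sampling}, J. ACM 71 (2024) 29, arXiv:2304.02599.
\bibitem{ZS} H.~Zhou and T.~Suzuki, \emph{On complexity of Gaussian sampling}, arXiv:2610.20492.
\bibitem{Apers} S.~Apers, S.~Gribling and D.~Szil\'agyi, \emph{Hamiltonian Monte Carlo for efficient Gaussian sampling: long and random steps}, J. Mach. Learn. Res. 25 (2024).
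\bibitem{Adler} S.~L.~Adler, Phys. Rev. D 23 (1981) 2901.
\bibitem{FP} C.~Fox and A.~Parker, \emph{Accelerated Gibbs sampling of normal distributions using matrix splittings and polynomials}, Bernoulli 23 (2017) 3711, arXiv:1505.03512.
\bibitem{LM} B.~Leimkuhler and C.~Matthews, \emph{Rational construction of stochastic numerical methods for molecular sampling}, Appl. Math. Res. Express 2013 (2013) 34.
\bibitem{Vilmart} G.~Vilmart, \emph{Postprocessed integrators for the high order integration of ergodic SDEs}, arXiv:1411.3134.
\bibitem{AAV} A.~Abdulle, I.~Almuslimani and G.~Vilmart, \emph{Optimal explicit stabilized integrator of weak order one for stiff and ergodic stochastic differential equations}, arXiv:1708.08145.
\bibitem{OAI} OpenAI, \emph{Subpolynomial query complexity for well-conditioned log-concave sampling}, preprint (2026), github.com/openai/math.
\bibitem{Muirhead} R.~J.~Muirhead, \emph{Aspects of Multivariate Statistical Theory} (Wiley, 1982), Sec.~3.2.
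\bibitem{approx} T.~J.~Rivlin, \emph{Chebyshev Polynomials}, 2nd ed. (Wiley, 1990); P.~Borwein and T.~Erd\'elyi, \emph{Polynomials and Polynomial Inequalities} (Springer, 1995); L.~N.~Trefethen, \emph{Approximation Theory and Approximation Practice} (SIAM, 2013).
\bibitem{PY} G.~Papandreou and A.~L.~Yuille, \emph{Gaussian sampling by local perturbations}, Adv. Neural Inf. Process. Syst. 23 (2010).
\end{thebibliography}
\end{document}
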